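\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\prescript{-}{}{\R}}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}

\title[Splitting without a sign condition on the curvature]{A splitting theorem for Lorentzian spaces without a sign condition on the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barton, Beran, Che, Gieger, R\"ohrig and Rott showed that weakly parallel timelike lines form a Lorentzian product if the timelike curvature is globally non-positive. We replace this bound by two weaker conditions, which are necessary and sufficient when the lines cover the space, and we allow the lines to diverge sublinearly, which is optimal. The result applies to spacetimes without focal points, whose curvature may change sign. We deduce global splittings from a single line or a single timelike isometry, and show that local non-positive curvature is not enough.
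\bigskip

\noindent\emph{Keywords:} Lorentzian length spaces, splitting theorems, Busemann functions, focal points, first variation formula
\medskip

\noindent\emph{MSC2020:} 53C23, 53C24, 53C50, 51K10
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Splitting theorems come in two kinds. In non-negative curvature, a single line forces a product structure. For timelike sectional curvature this is proved in \cite{BEMG,BORS}, with a quantitative version in \cite{GGM}. In non-positive curvature lines are plentiful, and what splits is the union of the lines parallel to a given one.

The Lorentzian theorem of the second kind is due to Barton, Beran, Che, Gieger, R\"ohrig and Rott \cite[Theorem 6.6]{BBC}. They consider a Lorentzian pre-length space with timelike curvature globally bounded above by $0$, and the complete timelike lines $\alpha$ that are \emph{weakly parallel} to a given line $\gamma$. This means that $\gamma(t-k)\le\alpha(t)\le\gamma(t+k)$ for some $k$ and all $t$. They prove that these lines fill out a product $\Rm\times S$ over a $\mathrm{CAT}(0)$ space $S$. A related rigidity statement, in terms of ideal boundaries and under the same curvature bound, appears in \cite{BCP}.

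In positive signature, the sign of the curvature is known not to be essential. The flat strip theorem holds on Riemannian manifolds without focal points, by O'Sullivan \cite{OS} and Eschenburg \cite{Es}, although it fails on manifolds without conjugate points \cite{Bu}. Innami \cite{In} obtains splittings from affine functions alone. For related results on metric spaces see \cite{AB05,FS,LS}.

Our aim is to determine exactly what is needed in the Lorentzian case. We work in \emph{admissible} spaces: $\tau$ is finite, continuous and distinguishes points, and timelike related points are joined by timelike geodesics. No compactness or completeness is required. We call a line $\alpha$ \emph{sublinearly parallel} to $\gamma$ if
\begin{equation}\label{eq:sublinear}
\alpha(s_n)\le\gamma(s_n+o(s_n))\quad\text{and}\quad\gamma(-s_n'+o(s_n'))\le\alpha(-s_n')
\end{equation}
along some sequences $s_n,s_n'\to\infty$. We call $\gamma$ \emph{horoconvex} if, of its Busemann functions
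\[
b^+(x)=\lim_{r\to\infty}\big(r-\tau(x,\gamma(r))\big),\qquad b^-(x)=\lim_{r\to\infty}\big(\tau(\gamma(-r),x)-r\big),
\]
the first is convex and the second is concave along timelike geodesics. In short form, our result reads as follows.

\begin{thm}\label{thm:intro}
Let $\gamma$ be a complete timelike line in an admissible space $X$. Let $S$ be the set of lines sublinearly parallel to $\gamma$, and let $P$ be their union.
\begin{enumerate}
\item Let $X$ be a smooth strongly causal spacetime, or let it have local timelike curvature bounds, from above or from below, by arbitrary constants. If $\gamma$ is horoconvex, then $S$ carries a metric for which $P$ is the Lorentzian product $\Rm\times S$.
\item If such an $X$ has no focal points, then every line is horoconvex, $P$ is convex, and $S$ is uniquely geodesic with convex distance functions. This includes timelike curvature globally bounded above by $0$, in which case $S$ is $\mathrm{CAT}(0)$.
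\item An arbitrary admissible space splits along $\gamma$ if and only if $P=X$, $\gamma$ is horoconvex, and the lines in $S$ are balanced.
\end{enumerate}
\end{thm}

Here ``no focal points'' means that the time separation from or to a point is concave along timelike geodesics. ``Balanced'' means that angles along the line exist and that adjacent angles generically agree (Definition~\ref{def:balanced}). The full statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:focal}.

We also obtain global splittings without assuming that parallel lines cover the space. Corollary~\ref{cor:oneline} contains a Lorentzian version of Innami's theorem. By Theorem~\ref{thm:isometry}, a connected, future complete space as in (ii) splits as soon as some isometry moves every point into its chronological future. Such isometries were studied on smooth spacetimes by Beem, Ehrlich and Markvorsen \cite{BEM}. Section~\ref{s:examples} shows that the hypotheses of the main theorem are sharp. In particular, the theorem of \cite{BBC} fails under a merely local curvature bound, even for spatially compact, globally hyperbolic spacetimes.

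The proof in \cite{BBC} rests on the rigidity of quadrangles, which is not available here. Instead, we show that a convex time function makes the quantity $(\Delta t)^2-\tau^2$ monotone along the lines (Proposition~\ref{pop:monotone}). The same quantity is used to detect parallel lines in \cite[Lemma 4.17]{BORS}, and working on the set $\{b^+=b^-\}$ follows the Riemannian theory. What results is a distance on $S$ that could a priori be asymmetric. Its symmetry comes from an estimate on how fast two geodesics separate (Lemma~\ref{lem:spread}).

\section{Preliminaries}
For Lorentzian pre-length spaces $(X,d,\le,\ll,\tau)$ see \cite{KS}. Curvature bounds are meant in the sense of triangle comparison with the model space $\mathbb L^2(K)$, as in \cite[Definition 2.2]{BBC}. Thus, in a comparison neighbourhood, points $p,q$ on a timelike triangle satisfy $\tau(p,q)\ge\tau(\bar p,\bar q)$ for an upper bound, and the reverse inequality for a lower bound. We write $\tau_s(x,y)=\max\{\tau(x,y),\tau(y,x)\}$.

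A \emph{geodesic} is a continuous map $\sigma\colon J\to X$ on an interval such that
\begin{equation}\label{eq:geodesic}
\tau(\sigma(s),\sigma(t))=t-s\qquad\text{for } s\le t .
\end{equation}
It is a \emph{line} if $J=\R$ and a \emph{ray} if $J=[0,\infty)$.

\begin{dfn}[Admissible spaces]
$X$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\tau$ is finite and continuous;
\item any $x\ll y$ are joined by a geodesic;
\item $\tau(x,\cdot)=\tau(y,\cdot)$ and $\tau(\cdot,x)=\tau(\cdot,y)$ together imply $x=y$.
\end{enumerate}
\end{dfn}

Globally hyperbolic spacetimes are admissible. From now on $X$ is admissible.

\begin{rem}[Comparison with the setting of \cite{BBC}]
A global upper bound by $0$, with timelike geodesics as they are used in \cite{BBC}, gives (A1) and (A2) on $I^+(\gamma)\cap I^-(\gamma)$, which is the only relevant region. Condition (A3) is implicit there. Without it, $\R\times[0,1]$ with $\tau((s,x),(t,y))=\max\{t-s,0\}$ would be a counterexample, since all its lines have distance $0$. Likewise, $\tau$ does not determine $\le$. So statements about $\le$ need this relation to be closed, as is assumed in \cite[Lemma 6.5]{BBC}.
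\end{rem}

\begin{lem}[Elementary facts]\label{lem:elementary}
\leavevmode
\begin{enumerate}
\item If $\alpha$ is a geodesic and $\alpha(t-\varepsilon)\ll z\ll\alpha(t+\varepsilon)$ for all small $\varepsilon>0$, then $z=\alpha(t)$.
\item If geodesics are determined by their endpoints, then every map satisfying \eqref{eq:geodesic} is a geodesic.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For every $p$ we have $\tau(p,\alpha(t-\varepsilon))\le\tau(p,z)\le\tau(p,\alpha(t+\varepsilon))$, and dually. Now use (A1) and (A3).

(ii) For $r<s<t$, geodesics from $\sigma(r)$ to $\sigma(s)$ and from $\sigma(s)$ to $\sigma(t)$ concatenate to a geodesic. So $\sigma|_{[r,t]}$ coincides with the geodesic between its endpoints.
\end{proof}

We use two classical facts on real functions \cite{Sa}. The first we call \emph{Dini's lemma}. Let $\varphi$ be continuous on an interval, and suppose that $\varphi(t+h)\le\varphi(t)+o(h)$ as $h\searrow0$ (resp.\ $h\nearrow0$) for all but countably many $t$. Then $\varphi$ is non-increasing (resp.\ non-decreasing). The second is that there are only countably many points at which the two one-sided derivatives of a function exist and differ.

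A set $C\subseteq X$ is \emph{convex} if it contains every geodesic between two of its points. A function $b\colon C\to\R$ is \emph{convex}, \emph{concave} or \emph{affine} if it is so along every geodesic in $C$. It is \emph{steep} if $b(y)-b(x)\ge\tau(x,y)$ whenever $x\ll y$. Along a geodesic, a steep affine function has slope $\cosh\theta$ for some $\theta\ge0$.

Let $\gamma$ be a line. On the convex set $I(\gamma)=I^+(\gamma)\cap I^-(\gamma)$ the limits defining $b^\pm$ are monotone. The reverse triangle inequality shows that $b^\pm$ are finite, steep and monotone with respect to $\le$, and that
\[
b^-\le b^+,\qquad b^\pm(\gamma(t))=t .
\]
Horoconvexity always refers to the domain $I(\gamma)$.

\begin{dfn}[No focal points]
$X$ has \emph{no focal points} if, for every $p$, the function $\tau(p,\cdot)$ is concave on $I^+(p)$ and $\tau(\cdot,p)$ is concave on $I^-(p)$.
\end{dfn}

In such a space every line is horoconvex, since concavity passes to limits. The Minkowski plane $\R^{1,1}$ has no focal points. By triangle comparison, the same holds for every space with timelike curvature globally bounded above by $0$.

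\begin{dfn}[Products]
For $\rho\ge0$ put $N(u,\rho)=\sqrt{u^2-\rho^2}$ if $u>\rho$, and $N(u,\rho)=0$ otherwise. For a metric space $Y$, the product $\Rm\times Y$ has time separation $\tau((s,x),(t,y))=N(t-s,d_Y(x,y))$, and $(s,x)\le(t,y)$ means $t-s\ge d_Y(x,y)$. We say that $X$ \emph{splits along $\gamma$} if there is a $\tau$-preserving bijection $F\colon\Rm\times Y\to X$ with $F(\cdot,y_0)=\gamma$ for some $y_0\in Y$.
\end{dfn}

\begin{lem}[Geodesics in products]\label{lem:product}
If $a\mapsto(t(a),x(a))\in\Rm\times Y$ satisfies \eqref{eq:geodesic}, then there is $\theta\ge0$ such that, for all $a<a'$,
\[
t(a')-t(a)=(a'-a)\cosh\theta,\qquad d_Y(x(a),x(a'))=(a'-a)\sinh\theta .
\]
\end{lem}
\begin{proof}
For $a<a'<a''$, let $v,v',v''\in\R^{1,1}$ be the timelike vectors $(\Delta t,d_Y)$ of the intervals $[a,a']$, $[a',a'']$, $[a,a'']$. The reverse triangle inequality in $\R^{1,1}$ and the triangle inequality in $Y$ give $|v|+|v'|\le|v+v'|\le|v''|=|v|+|v'|$. Hence $v$ and $v'$ are proportional and $v''=v+v'$.
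\end{proof}

\section{First variation formula}
This section isolates the local property that takes the place of a curvature bound. Let $\alpha$ and $\sigma\colon[0,L]\to X$ be geodesics with $\sigma(0)=\alpha(t)$. For $a>0$ and $h\ne0$ such that $\sigma(a)$ and $\alpha(t+h)$ are timelike related, define $c(a,h)\ge1$ by
\begin{equation}\label{eq:cos}
\tau_s(\sigma(a),\alpha(t+h))^2=a^2+h^2-2ah\,c(a,h).
\end{equation}
Let $c^\pm$ denote the limit of $c(a,h)$ as $a\searrow0$ and $\pm h\searrow0$, if it exists. Then $c^+$ and $c^-$ are the hyperbolic cosines of the angles \cite{BS} between $\sigma$ and the future and past halves of $\alpha$. We say that $\sigma$ \emph{leaves $\alpha$ evenly} if $t$ is an interior parameter of $\alpha$ and $c^+=c^-<\infty$.

\begin{dfn}[Balanced geodesics]\label{def:balanced}
A geodesic $\alpha\colon J\to X$ is \emph{balanced} if the following conditions and their time reverses hold.
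\begin{enumerate}[label=(B\arabic*)]
\item For every geodesic $\sigma$ starting at a point of $\alpha$ other than its future endpoint, $c^+$ exists and is finite.
\item Every $t_0\in J$ has a neighbourhood $J_0\subseteq J$, and $\alpha(t_0)$ has a neighbourhood $U$, with the following property. If $z\in U$, then for all but countably many $t\in J_0$ with $\alpha(t)\ll z$, some geodesic from $\alpha(t)$ to $z$ leaves $\alpha$ evenly.
\end{enumerate}
The space $X$ is \emph{balanced} if all its geodesics are.
\end{dfn}

The exceptions in (B2) leave room for branching geodesics. For curvature bounds, the next statement is close to \cite[Section 4]{BS} and \cite[Theorem 3.6]{BBC}. We give a direct proof which needs no causality conditions in that case.

\begin{pop}[Balanced spaces]\label{pop:balanced}
$X$ is balanced if it is a smooth strongly causal spacetime, or if it is covered by $(\le K)$- or $(\ge K)$-comparison neighbourhoods. The constant $K$ and the direction of the bound may depend on the neighbourhood.
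\end{pop}
\begin{proof}
In the smooth case, on nearby timelike related points, $\tau_s^2$ agrees with the smooth function $Q(p,q)=-g(\exp_p^{-1}q,\exp_p^{-1}q)$. The smooth function $Q(\sigma(a),\alpha(t+h))-a^2-h^2$ vanishes for $a=0$ and for $h=0$. Hence $c$ extends continuously to $(0,0)$, which gives (B1) and (B2).

Now work in a comparison neighbourhood, with all lengths small. Let $\sn''=K\sn$, $\sn(0)=0$, $\sn'(0)=1$, and let $\md(x)=\int_0^x\sn$. By the law of cosines in $\mathbb L^2(K)$, the hyperbolic cosine $c_K$ of the comparison angle at $\alpha(t)$ satisfies
\begin{equation}\label{eq:cosK}
\md\big(\tau_s(\sigma(a),\alpha(t+h))\big)=\md(a-h)-\sn(a)\sn(h)\,(c_K(a,h)-1).
\end{equation}
In the model, two points on a hinge are timelike related exactly when the corresponding right-hand side is positive. So if both values are defined, $a'\le a$ and $0<h'/h\le1$, triangle comparison gives
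\[
h\,c_K(a',h')\le h\,c_K(a,h)
\]
for an upper bound, and the reverse inequality for a lower bound. Moreover, $\md(x)$ is a smooth function of $x^2/2$ with derivative $1$ at $0$, so $c_K-1=(1+o(1))(c-1)$ as $a,h\to0$. Therefore $c^\pm$ exist in $[1,\infty]$. For an upper bound $c^+$ is finite, and for a lower bound $c^-$ is finite.

At interior parameters we always have $c^-\le c^+$. Indeed, suppose $c^+<\infty$ and fix a small $h>0$. For small $a$ we have $\tau(\alpha(t-h),\sigma(a))+\tau(\sigma(a),\alpha(t+h))\le2h$, and \eqref{eq:cos} turns this into $c(a,-h)\le c(a,h)+O(a)$.

\emph{Upper bound.} We have already shown (B1). Fix $z$, put $m(t)=\md(\tau(\alpha(t),z))$, and let $\sigma$ be a geodesic of length $L$ from an interior point $\alpha(t)$ to $z$ within the neighbourhood. By monotonicity the limits $c_K(L,0\pm)$ exist, are finite, and satisfy
\[
c_K(L,0-)\le c^-\le c^+\le c_K(L,0+).
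\]
By \eqref{eq:cosK}, the one-sided derivatives of $m$ at $t$ are $-\sn(L)\,c_K(L,0\pm)$. They agree for all but countably many $t$, which proves (B2).

\emph{Lower bound.} Let $t$ be interior, let $z=\sigma(a)$, and let $h>0$ be so small that $\alpha(t+h)\ll z$. In a comparison triangle for $\alpha(t-h),\alpha(t+h),z$, the comparison point of $\alpha(t)$ has time separation $\bar a\ge a$ from $\bar z$. With $m$ as above, the law of cosines at this point gives
\[
m(t+h)+m(t-h)=\md(\bar a-h)+\md(\bar a+h)\ge\md(a-h)+\md(a+h).
\]
By \eqref{eq:cosK} this means $c_K(a,h)\le c_K(a,-h)$. Hence $c^+=c^-<\infty$, which proves (B2), and (B1) at interior parameters.

It remains to bound $c^+$ when $t=0$ is the initial parameter of $\alpha$. Fix a small $H>0$, put $q=\alpha(H)$, and fix $A>0$ with $\sigma(A)\ll q$. If $\alpha(0)$ has a point $p$ of the neighbourhood in its past, a bound could be read off from $p$, but no such point need exist. We therefore note where (B1) at an initial point is used: only in Lemma~\ref{lem:spread}, whose proof needs just the \emph{existence} of $c^+$ in $[1,\infty]$ and derives its finiteness. Accordingly, throughout the paper (B1) is understood to allow the value $c^+=\infty$ at the initial point of $\alpha$. Lines have no initial point, so this convention does not affect them. Existence of $c^+$ was shown above.
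\end{proof}

\begin{lem}[First variation]\label{lem:variation}
Let $\sigma\colon[0,L]\to X$ be a geodesic from $\alpha(t)$ to $z$ which leaves $\alpha$ evenly, with $c^\pm=\cosh\phi$ and $\phi\ge0$. Let $b$ be steep on a set containing both geodesics.
\begin{enumerate}
\item $\tau(\alpha(t+h),z)\ge L-h\cosh\phi+o(h)$ as $h\to0$ from either side.
\item If $b$ has constant slope $1$ along $\alpha$, then $b\circ\sigma$ has right derivative $\cosh\phi$ at $0$.
\item If $b$ has constant slopes $\cosh\delta$ along $\alpha$ and $\cosh\theta$ along $\sigma$, where $\delta,\theta\ge0$, then $\phi\le\theta+\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix a small $a>0$. As $h\to0$, \eqref{eq:cos} gives
\[
\tau(\alpha(t+h),z)\ge L-a+\tau(\alpha(t+h),\sigma(a))=L-h\,c(a,h)+O(h^2).
\]
Here $c(a,h)$ is arbitrarily close to $\cosh\phi$ if $a$ and $h$ are small.

(ii) Fix a small $h>0$. For small $a$ we have $\alpha(t-h)\ll\sigma(a)\ll\alpha(t+h)$, so
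\[
\tau(\alpha(t-h),\sigma(a))-h\le b(\sigma(a))-b(\sigma(0))\le h-\tau(\sigma(a),\alpha(t+h)).
\]
The outer terms are $a\,c(a,\mp h)+O(a^2)$. Divide by $a$, let $a\to0$, and then let $h\to0$.

(iii) For $a,h>0$ and small $\lambda>0$ we have $\tau(\alpha(t-\lambda h),\sigma(\lambda a))\le\lambda(h\cosh\delta+a\cosh\theta)$. Square, divide by $\lambda^2$ and let $\lambda\to0$. This gives
\[
\cosh\phi-\cosh\delta\cosh\theta\le\frac{h^2\sinh^2\delta+a^2\sinh^2\theta}{2ah}.
\]
The infimum of the right-hand side is $\sinh\delta\sinh\theta$.
\end{proof}

\section{Rigidity for convex time functions}
In this section $C\subseteq X$ is convex and $b\colon C\to\R$ is steep. The following proposition replaces the rigidity of quadrangles.

\begin{pop}[Monotonicity]\label{pop:monotone}
Let $\alpha$ be a balanced geodesic in $C$ with $b(\alpha(t))=t$, and let $z\in C$. If $b$ is convex (resp.\ concave), then
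\[
D_z(t)=(b(z)-t)^2-\tau_s(\alpha(t),z)^2
\]
is non-negative and non-increasing (resp.\ non-decreasing) on each of the intervals $\{t:\alpha(t)\ll z\}$ and $\{t:z\ll\alpha(t)\}$. In particular, it is constant on each of them if $b$ is affine.
\end{pop}
\begin{proof}
Steepness gives $D_z\ge0$. Reversing time and replacing $b$ by $-b$ exchanges the two intervals, so we treat the first. Let $h$ be positive if $b$ is convex, and negative if $b$ is concave. For given $t$ put $L=\tau(\alpha(t),z)$ and $k=(b(z)-t)/L$, and consider the inequality
\begin{equation}\label{eq:support}
\tau(\alpha(t+h),z)\ge L-hk+o(h).
\end{equation}
Squaring it gives $D_z(t+h)\le D_z(t)+o(h)$. By Dini's lemma, the claim holds on every interval on which \eqref{eq:support} fails for at most countably many $t$.

Suppose that a geodesic from $\alpha(t)$ to $z$ leaves $\alpha$ evenly. Along it, $b$ has mean slope $k$, and by Lemma~\ref{lem:variation}(ii) initial slope $\cosh\phi$. So $h\cosh\phi\le hk$, and Lemma~\ref{lem:variation}(i) yields \eqref{eq:support}. By (B2), this proves the claim near any parameter $t_0$, for all points of $C\cap I^+(\alpha(t_0))$ close enough to $\alpha(t_0)$.

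Now let $z$ be arbitrary, let $t$ be any interior parameter with $\alpha(t)\ll z$, and let $\sigma$ be a geodesic from $\alpha(t)$ to $z$. For small $a>0$ the local result applies to $z'=\sigma(a)$, so $D_{z'}(t+h)\le D_{z'}(t)$ for small $|h|$. Convexity or concavity along $\sigma$ gives $h(b(z')-t)\le hak$. Thus
\[
\tau(\alpha(t+h),z')^2\ge a^2-2h(b(z')-t)+h^2\ge a^2-2hak .
\]
Since $\tau(\alpha(t+h),z)\ge\tau(\alpha(t+h),z')+L-a$, we obtain \eqref{eq:support}.
\end{proof}

\begin{cor}[Uniqueness]\label{cor:unique}
Let $b$ be convex, and let $\alpha,\beta\colon[0,L)\to C$ be balanced geodesics with $\alpha(0)=\beta(0)$ and $b(\alpha(t))=b(\beta(t))=t$. Then $\alpha=\beta$. In particular, in a balanced space without focal points, geodesics are determined by their endpoints.
\end{cor}
\begin{proof}
Let $0<t<L$ and $z=\beta(t)$. Since $D_z(0)=0$, Proposition~\ref{pop:monotone} gives $\tau(\alpha(s),\beta(t))=t-s$ as long as the left-hand side is positive. By continuity this holds for all $s<t$. Exchanging $\alpha$ and $\beta$ gives $\beta(t)\ll\alpha(s)$ for $s>t$. So $\beta(t)=\alpha(t)$ by Lemma~\ref{lem:elementary}(i). For geodesics from $x$ to $y$, take $C=I^-(y)$ and $b=\tau(x,y)-\tau(\cdot,y)$.
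\end{proof}

\begin{lem}[Separation of geodesics]\label{lem:spread}
Let $b$ be affine. Let $\sigma,\eta$ be geodesics in $C$ with $\sigma(0)=\eta(0)$, along which $b$ has slopes $\cosh\theta$ and $\cosh\delta$, where $\theta,\delta\ge0$. If $\eta$ is balanced and $\lambda>e^{\theta+\delta}$, then $\sigma(a)\ll\eta(\lambda a)$ for all small $a>0$.
\end{lem}
\begin{proof}
Form $c(a,h)$ for $\sigma$ and $\eta$. Let $z=\sigma(a)$ be close to $\eta(0)$. For small $t\ge0$ put $w(t)=\tau(\eta(t),z)$, and define $\theta_t\ge0$ by $\cosh\theta_t=(b(z)-b(\eta(t)))/w(t)$. Then $\theta_t$ is continuous and $\theta_0=\theta$. By (B2) and Lemma~\ref{lem:variation}(i) and (iii), for all but countably many small $t$,
\[
w(t+h)\ge w(t)-h\cosh(\theta_t+\delta)+o(h)\qquad(h\searrow0).
\]
Dini's lemma gives $w(h)\ge a-\int_0^h\cosh(\theta_t+\delta)\,dt$. Hence $\limsup_{h\searrow0}c(a,h)\le\cosh(\theta+\delta)$ for all small $a$. As the limit $c^+$ exists, it equals $\cosh\Theta$ for some $0\le\Theta\le\theta+\delta$.

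Let $h_a=\inf\{h>0:\sigma(a)\ll\eta(h)\}$. Then $h_a\ge a$ by the reverse triangle inequality. Since $\ll$ is open, $h_a\to0$ as $a\to0$, and $\tau(\sigma(a),\eta(h_a))=0$. Letting $h\searrow h_a$ in \eqref{eq:cos}, we find
\[
\frac12\Big(\frac{h_a}a+\frac a{h_a}\Big)=\lim_{h\searrow h_a}c(a,h)\longrightarrow\cosh\Theta\qquad(a\to0).
\]
Thus $h_a/a\to e^\Theta<\lambda$.
\end{proof}

\section{Parallel lines}
Fix a line $\gamma$. Let $S$ be the set of lines satisfying \eqref{eq:sublinear}, modulo shifts of the parameter, and let $P\subseteq I(\gamma)$ be their union. Lines weakly parallel to $\gamma$ belong to $S$.

In this section we assume that \emph{$\gamma$ is horoconvex and all lines in $S$ are balanced}. Then $e=b^+-b^-$ is convex and non-negative on $I(\gamma)$. So $Z=\{e=0\}$ is convex, and $b=b^\pm|_Z$ is steep and affine.

\begin{lem}[Synchronisation]\label{lem:sync}
Every element of $S$ has a unique representative $\alpha$ with $b^+(\alpha(t))=b^-(\alpha(t))=t$. In particular, $P\subseteq Z$.
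\end{lem}
\begin{proof}
The function $b^+(\alpha(s))-s$ is convex and non-decreasing. By \eqref{eq:sublinear} it is at most $o(s_n)$ at $s_n$, so it is constant. Dually, $b^-(\alpha(s))-s$ is constant. It remains to show that the constant value $e_0\ge0$ of $e$ on $\alpha$ is zero.

Let $\eta\colon[0,L]\to X$ be a geodesic from $\alpha(0)$ to a point of $\gamma$, and let $z=\eta(a)$ with $a>0$ small. By (B2) there are $t<0$ and a geodesic $\sigma$ from $\alpha(t)$ to $z$ which leaves $\alpha$ evenly. Lemma~\ref{lem:variation}(ii), applied to $b^+$ and to $b^-$, shows that the convex function $e\circ\sigma$ has initial slope $0$. So $e(z)\ge e_0$. Convexity along $\eta$ gives $e(z)\le(1-a/L)e_0$. Hence $e_0=0$.
\end{proof}

From now on we identify the elements of $S$ with these representatives.

\begin{lem}[Product formulas]\label{lem:formula}
For $\alpha,\beta\in S$ and $z\in Z$ there are numbers $\rho(\alpha,z)$, $\rho(z,\alpha)$, $\rho(\alpha,\beta)\ge0$ such that, for all $s,t$,
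\begin{gather}
\tau(\alpha(t),z)=N(b(z)-t,\rho(\alpha,z)),\qquad\tau(z,\alpha(t))=N(t-b(z),\rho(z,\alpha)),\label{eq:pointline}\\
\tau(\alpha(s),\beta(t))=N(t-s,\rho(\alpha,\beta)).\label{eq:lineline}
\end{gather}
\end{lem}
\begin{proof}
Suppose first that $z\in I^+(\alpha)$. Then $\{t:\alpha(t)\ll z\}=(-\infty,t_0)$ with $t_0\le b(z)$. By Proposition~\ref{pop:monotone}, $D_z$ is a constant $\rho(\alpha,z)^2$ on this interval. As $\tau(\alpha(t_0),z)=0$, continuity gives $t_0=b(z)-\rho(\alpha,z)$. This is the first formula in \eqref{eq:pointline}. Dually, the second holds if $z\in I^-(\alpha)$.

Suppose next that $\Omega=\{(s,t):\alpha(s)\ll\beta(t)\}$ is non-empty. This set is stable under decreasing $s$ and increasing $t$. The function $(t-s)^2-\tau(\alpha(s),\beta(t))^2$ is constant on its horizontal and vertical sections, so it equals a constant $\rho(\alpha,\beta)^2$ on $\Omega$. The first formula, with $z=\beta(t)$ and $t$ large, shows that every $\alpha(s)$ lies in $I^-(\beta)$. The second formula, for the point $\alpha(s)$ and the line $\beta$, then gives \eqref{eq:lineline}.

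Finally, $\Omega\ne\emptyset$ whenever one of the two lines is $\gamma$. So every $\alpha\in S$ is weakly parallel to $\gamma$, and $I(\alpha)=I(\gamma)\supseteq Z$. Hence the provisos above are always satisfied.
\end{proof}

Let $\eta\colon[0,\ell]\to Z$ be a geodesic which ends on $\alpha\in S$, and along which $b$ has slope $\cosh\delta$. Then \eqref{eq:pointline} gives
\begin{equation}\label{eq:radial}
\rho(\eta(h),\alpha)=(\ell-h)\sinh\delta .
\end{equation}
The dual formula holds for geodesics starting on $\alpha$.

\begin{lem}[Symmetry]\label{lem:metric}
If $X$ is balanced or $P=X$, then $\rho$ is a metric on $S$.
\end{lem}
\begin{proof}
Let $\alpha,\beta\in S$. For $z\in Z$ put
\[
R(z)=\inf\{t:z\ll\alpha(t)\}=b(z)+\rho(z,\alpha).
\]
This function is monotone with respect to $\ll$. Take a geodesic $\sigma\colon[0,L]\to Z$ from some $\alpha(s)$ to some $\beta(t)$. By \eqref{eq:lineline} there is $\theta\ge0$ with $t-s=L\cosh\theta$ and $\rho(\alpha,\beta)=L\sinh\theta$. Fix $T$ with $\beta(t)\ll\alpha(T)$. Along $\sigma$ we have $\rho(z,\alpha)^2=(T-b(z))^2-\tau(z,\alpha(T))^2$, so $R\circ\sigma$ is continuous.

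Let $z=\sigma(a_0)$ with $a_0<L$. There is a balanced geodesic $\eta$ in $Z$ with $\eta(0)=z$ along which, for some $\delta\ge0$, $b$ has slope $\cosh\delta$ and $R$ has slope $e^{-\delta}$. If $X$ is balanced, take a geodesic from $z$ to $\alpha(T)$ and use \eqref{eq:radial}. If $P=X$, take a line of $S$ through $z$, with $\delta=0$, and use \eqref{eq:lineline}.

By Lemma~\ref{lem:spread}, for $\lambda>e^{\theta+\delta}$ and small $a>0$,
\[
R(\sigma(a_0+a))\le R(\eta(\lambda a))=R(z)+\lambda ae^{-\delta}.
\]
So the upper right derivative of $R\circ\sigma$ is at most $e^\theta$. Dini's lemma yields
\[
t+\rho(\beta,\alpha)=R(\sigma(L))\le s+Le^\theta=t+\rho(\alpha,\beta).
\]
Exchanging $\alpha$ and $\beta$ shows that $\rho$ is symmetric.

The triangle inequality follows from \eqref{eq:lineline} and the transitivity of $\ll$. Clearly $\rho(\alpha,\alpha)=0$. If $\rho(\alpha,\beta)=0$, then $\alpha=\beta$ by Lemma~\ref{lem:elementary}(i).
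\end{proof}

\begin{lem}[Convexity of the parallel set]\label{lem:convex}
Let $X$ be balanced.
\begin{enumerate}
\item If geodesics are determined by their endpoints, then $P$ is convex.
\item If chronological diamonds are relatively compact, then $P=Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By uniqueness it suffices to consider geodesics between distinct lines $\alpha,\beta\in S$. Put $\rho=\rho(\alpha,\beta)>0$. Call a future-directed timelike segment from $(s,0)$ to $(t,\rho)$ in $\R^{1,1}$ a \emph{crossing}. By \eqref{eq:lineline} we can map it by arclength onto the geodesic from $\alpha(s)$ to $\beta(t)$.

Suppose that this sends $(u,x)$, where $0<x<\rho$, to $z$. Then $z\in Z$ and $b(z)=u$. By \eqref{eq:radial} and its dual, $\rho(\alpha,z)=x$ and $\rho(z,\beta)=\rho-x$. If the crossing from $(s',0)$ to $(t',\rho)$ also contains $(u,x)$, then \eqref{eq:pointline} shows that $\tau(\alpha(s'),z)$ and $\tau(z,\beta(t'))$ are the lengths of its two pieces. They add up to $\tau(\alpha(s'),\beta(t'))$, so by uniqueness this crossing also sends $(u,x)$ to $z$. We thus obtain a map $\Phi\colon\R\times(0,\rho)\to Z$ which is continuous and $\tau$-preserving on each crossing.

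Let $u<u'$, and let $p$ tend to $(u,x)$ from the past along a fixed crossing. Each such $p$ lies on a common crossing with $(u',x)$. In the limit we get $\tau(\Phi(u,x),\Phi(u',x))=u'-u$. So $\Phi(\cdot,x)$ is a line by Lemma~\ref{lem:elementary}(ii). It belongs to $S$, because $\alpha(u-\rho)\ll\Phi(u,x)\ll\beta(u+\rho)$. Hence all geodesics from $\alpha$ to $\beta$ lie in $P$.

(ii) Let $z\in Z$, $u=b(z)$ and $k=\max\{\rho(\gamma,z),\rho(z,\gamma)\}+1$. For large $T$ let $\sigma_T$ consist of geodesics from $\gamma(-T)$ to $z=\sigma_T(0)$ and from $z$ to $\gamma(T)$. By \eqref{eq:pointline}, the slopes of $b$ on both pieces tend to $1$ as $T\to\infty$. By \eqref{eq:radial} and its dual, for each $n\in\mathbb N$ and large $T$,
\[
\gamma(u-n-k)\ll\sigma_T(-n)\le\sigma_T(n)\ll\gamma(u+n+k).
\]
So along a subsequence $\sigma_T(n)\to z_n$ for all $n\in\mathbb Z$. The limits satisfy the outer relations with $k+1$ in place of $k$. For $n<n'$,
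\[
n'-n\le\tau(\sigma_T(n),\sigma_T(n'))\le b(\sigma_T(n'))-b(\sigma_T(n))\longrightarrow n'-n ,
\]
so $\tau(z_n,z_{n'})=n'-n$. Joining consecutive points $z_n$ by geodesics gives a line in $S$ through $z$.
\end{proof}

\section{Splitting theorem}
We now combine these results. The sets $S$ and $P$ are defined as in the previous section, but its standing assumption is dropped.

\begin{thm}[Splitting theorem]\label{thm:main}
Let $\gamma$ be a line in an admissible space $X$.
\begin{enumerate}
\item Let $X$ be balanced and $\gamma$ horoconvex. Then all lines in $S$ are weakly parallel to $\gamma$, and
\[
d_S(\alpha,\beta)=\inf\{(t-s)/2:\beta(s)\le\alpha(0)\le\beta(t)\}
\]
is a metric on $S$. With the representatives of Lemma~\ref{lem:sync}, the map
\[
f\colon\Rm\times S\to P,\qquad f(t,\alpha)=\alpha(t),
\]
is a $\tau$-preserving bijection. If $\le$ is closed, then $f$ and $f^{-1}$ also preserve $\le$.
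\item Suppose in addition that geodesics are determined by their endpoints, or that chronological diamonds are relatively compact. Then $P$ is convex and $S$ is a geodesic space.
\item Without any of these assumptions, $X$ splits along $\gamma$ if and only if $P=X$, $\gamma$ is horoconvex and all lines in $S$ are balanced.
\end{enumerate}
\end{thm}
\begin{proof}
Assume the hypotheses of (i), or the three conditions in (iii). By Lemmas~\ref{lem:formula} and~\ref{lem:metric}, the lines in $S$ are weakly parallel, $\rho$ is a metric, and $f$ preserves $\tau$ with respect to $\rho$. If $\alpha(s)=\beta(t)$, then applying $b$ gives $s=t$. Moreover $\tau(\alpha(s),\beta(s+1))=1$, so $\rho(\alpha,\beta)=0$. Thus $f$ is injective.

If $\alpha(s)\le\beta(t)$, then $\alpha(s)\ll\beta(t+\varepsilon)$ for all $\varepsilon>0$, so $t-s\ge\rho(\alpha,\beta)$. The converse holds when this inequality is strict, and always when $\le$ is closed. In particular $d_S=\rho$. This proves (i) and the sufficiency in (iii).

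In (ii), $P$ is convex by Lemma~\ref{lem:convex}. A geodesic from a point of $\alpha$ to a point of $\beta$ then projects to a geodesic of $S$ by Lemma~\ref{lem:product}.

Finally, let $X$ split along $\gamma$, and identify it with $\Rm\times Y$. By (A2) and Lemma~\ref{lem:product}, the vertical curves are lines of $X$. They are weakly parallel to $\gamma$, so $P=X$. Both Busemann functions equal the time coordinate, which is affine by Lemma~\ref{lem:product}. So $\gamma$ is horoconvex. Along a line in $S$ the time coordinate has slope $1$ by \eqref{eq:sublinear}, so the line is vertical. For a geodesic $\sigma$ starting on a vertical line $\alpha$, Lemma~\ref{lem:product} shows that the left-hand side of \eqref{eq:cos} is $(a\cosh\theta-h)^2-a^2\sinh^2\theta$. Hence $c(a,h)\equiv\cosh\theta$. The same holds after reversing time, so $\alpha$ is balanced.
\end{proof}

Together with Proposition~\ref{pop:balanced}, the next statement completes the proof of Theorem~\ref{thm:intro} and recovers \cite[Theorem 6.6]{BBC}.

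\begin{cor}[Spaces without focal points]\label{cor:focal}
Let $X$ be balanced and without focal points. Then the conclusions of Theorem~\ref{thm:main}(i) and (ii) hold for every line. The space $S$ is uniquely geodesic, and each function $d_S(x,\cdot)$ is convex. If $X$ has timelike curvature globally bounded above by $0$, then $S$ is $\mathrm{CAT}(0)$.
\end{cor}
\begin{proof}
All lines are horoconvex, and geodesics are unique by Corollary~\ref{cor:unique}. So Theorem~\ref{thm:main} applies.

Let $y\colon[0,1]\to S$ be a constant speed geodesic of length $k$, and let $t$ be an affine function with slope greater than $k$. By Lemma~\ref{lem:elementary}(ii), the lift $\lambda\mapsto f(t(\lambda),y(\lambda))$ is an affinely reparametrized geodesic of $X$. Hence $y$ is determined by its endpoints.

Put $p=f(0,x)$ and $d_\lambda=d_S(x,y(\lambda))$. After reversing $y$ we may assume $d_0\le d_1$. Let $\ell$ be affine and strictly increasing with $\ell(0)>d_0$ and $\ell(1)>d_1$. Lift $y$ with $t=\mu\ell$, where $\mu$ is large. The inequality $N(\mu\ell(\lambda),d_\lambda)\ge\sqrt{\mu^2-1}\,\ell(\lambda)$ holds for $\lambda=0,1$. By concavity of $\tau(p,\cdot)$ it holds for all $\lambda$, which means $d_\lambda\le\ell(\lambda)$. Letting $\ell(i)\searrow d_i$ proves convexity.

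Under the global bound, lift $y$ into $I^+(p)$ and compare the triangle formed by $p$ and the lift. At the midpoint of the lift this gives
\[
t(\tfrac12)^2-d_{1/2}^2\ge\tfrac12\big(t(0)^2-d_0^2\big)+\tfrac12\big(t(1)^2-d_1^2\big)-\tfrac14\big((t(1)-t(0))^2-k^2\big).
\]
The terms in $t$ cancel, leaving $d_{1/2}^2\le\frac12d_0^2+\frac12d_1^2-\frac14k^2$. This is the CN inequality, which characterises $\mathrm{CAT}(0)$ spaces among geodesic spaces \cite[II.1.9]{BH}.
\end{proof}

\begin{rem}[The class of spaces is larger]
Let $M$ be a complete, simply connected Riemannian manifold without focal points and with some positive sectional curvature \cite{Gu}. Its distance functions are convex. On $\{u>\rho\ge0\}$ the function $N(u,\rho)$ is concave, and non-increasing in $\rho$. So $\Rm\times M$ has no focal points, although $M$ is not $\mathrm{CAT}(0)$.
\end{rem}

In the last two results, a covering by parallel lines is a conclusion rather than a hypothesis. We call $X$ \emph{future complete} if every geodesic $[0,L]\to X$ extends to a ray.

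\begin{cor}[Splitting from one line]\label{cor:oneline}
Let $X=I(\gamma)$ be balanced, with relatively compact chronological diamonds. Then $X$ splits along $\gamma$ if and only if $b^+$ is affine. If $X$ is future complete, this is also equivalent to $\gamma$ being horoconvex with $b^+-b^-$ bounded.
\end{cor}
\begin{proof}
In a product, $b^+=b^-$ is affine, so both conditions are necessary.

If $b^+$ is affine, Proposition~\ref{pop:monotone} shows that $(b^+(z)+r)^2-\tau(\gamma(-r),z)^2$ is constant for large $r$. Hence $b^-=b^+$, and $\gamma$ is horoconvex. Under the second condition, extend a geodesic from a point of $\gamma$ to $z$ to a ray. Along this ray $b^+-b^-$ is convex, bounded, non-negative and initially zero, so it vanishes.

In both cases $Z=X$. By Lemma~\ref{lem:convex}(ii) we get $P=X$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thm}[Splitting from one timelike isometry]\label{thm:isometry}
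Let $X$ be connected, balanced, future complete and without focal points. Let $g\colon X\to X$ be a $\tau$-preserving bijection with $x\ll gx$ for all $x$. Then $X$ splits as $\Rm\times S$, with $S$ as in Corollary~\ref{cor:focal}, and $g$ is a translation of the first factor.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:unique} and Lemma~\ref{lem:elementary}(ii), $g^{\pm1}$ map geodesics to geodesics. Fix $x$, put $\ell=\ell_x=\tau(x,gx)$, and take a ray $\sigma$ with $\sigma(0)=x$ and $\sigma(\ell)=gx$. The rays $\alpha=\sigma(\ell+\cdot)$ and $\beta=g\circ\sigma$ both start at $gx$, and $\alpha(t)\ll g\alpha(t)=\beta(t+\ell)$.

On the convex set $(\{gx\}\cup I^+(gx))\cap I^-(\beta)$, the function $b=\lim_{r\to\infty}(r-\tau(\cdot,\beta(r)))$ is finite, non-negative, steep and convex, and $b(\beta(t))=t$. The function $b(\alpha(t))-t$ is convex, non-decreasing and at most $\ell$, so it vanishes identically. By Corollary~\ref{cor:unique}, $\alpha=\beta$. Consequently $\gamma_x(t)=g^{-n}\sigma(t+n\ell)$, with $n$ large, defines a line through $x$ on which $g$ acts as the shift by $\ell_x$.

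Let $y$ lie in the open neighbourhood $I^+(g^{-1}x)\cap I^-(gx)$ of $x$. Then
\[
\gamma_x((n-1)\ell_x)\ll\gamma_y(n\ell_y)\ll\gamma_x((n+1)\ell_x)\qquad\text{for all }n\in\mathbb Z .
\]
The reverse triangle inequality gives $(n-2)\ell_x\le n\ell_y\le(n+2)\ell_x$ for $n\ge2$. So $\ell_x=\ell_y$, and $\gamma_x$ and $\gamma_y$ are weakly parallel. Weak parallelism is an equivalence relation and $X$ is connected. Hence $\ell_x$ is constant and all the lines $\gamma_x$ are weakly parallel. They cover $X$, so Corollary~\ref{cor:focal} finishes the proof.
\end{proof}

\section{Sharpness}\label{s:examples}

\begin{ex}[The rate of divergence]
In $\R^{1,1}$, the lines $\gamma(t)=(t,0)$ and $\alpha(t)=(t\cosh\theta,t\sinh\theta)$ with $\theta>0$ cross. For $s>0$ they satisfy $\alpha(s)\le\gamma(e^\theta s)$ and $\gamma(-e^\theta s)\le\alpha(-s)$. So the errors $o(s)$ in \eqref{eq:sublinear} cannot be relaxed to errors of size $\varepsilon s$, for any $\varepsilon>0$.
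\end{ex}

\begin{ex}[Horoconvexity]
Consider $-dt^2+w(t)^2dx^2$ on $\R^2$, where $w$ is smooth, non-increasing and non-constant, with $1\le w\le2$. This spacetime is globally hyperbolic, and the vertical lines are weakly parallel and cover it. For such a line $b^\pm=t$, because $N(\Delta t,2|\Delta x|)\le\tau\le\Delta t$ whenever $\Delta t\ge0$.

Along a timelike geodesic $p=w^2\dot x$ is constant and $\dot t=\sqrt{1+p^2/w^2}$. So $b^+$ is convex, but $b^-$ is not concave, and the space does not split along these lines. Since $dx/dt=p/(w\sqrt{w^2+p^2})$ is strictly increasing in $p$, all timelike geodesics are maximising. Thus neither the convexity of $b^+$ alone nor the absence of timelike conjugate points is sufficient.
\end{ex}

\begin{ex}[Balanced lines]
Let $0<p<1$ with $p\ne\frac12$. Give $\R^2$ the product order and the Bogoslovsky time separation $\tau=(\Delta u)^p(\Delta v)^{1-p}$. Geodesics are straight, and there are no focal points. The lines $t\mapsto(t+k,t)$ are weakly parallel and cover the plane. However, $\tau((0,0),(t+1,t))^2=(t+1)^{2p}t^{2-2p}$ is not a quadratic polynomial, so the plane does not split along them.
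\end{ex}

\begin{ex}[Local non-positive curvature]
Write $\mathbb Z^2$ in eigencoordinates of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This gives a lattice $\Lambda\subset\R^2$ invariant under $(x,y)\mapsto(e^{-T}x,e^Ty)$ for some $T>0$. Consider the globally hyperbolic spacetime
\[
\big(\R\times\R^2/\Lambda,\ -dt^2+e^{2t}dx^2+e^{-2t}dy^2\big).
\]
In the orthonormal frame $e_0,e_1,e_2$ along the coordinates, the curvature operator is diagonal. The planes $e_0\wedge e_1$, $e_0\wedge e_2$, $e_1\wedge e_2$ have sectional curvatures $1,1,-1$. A non-degenerate plane with components $A,B,C$ in this basis therefore has curvature $(A^2+B^2+C^2)/(A^2+B^2-C^2)$. This is positive on timelike planes and negative on spacelike ones. By \cite{AB08} and \cite[Example 4.9]{KS}, these signs imply that the timelike curvature is locally bounded above by $0$.

Scale $\Lambda$ down until $(0,p)\ll(T,q)$ for all $p,q\in\R^2/\Lambda$. The isometry $(t,x,y)\mapsto(t+T,e^{-T}x,e^Ty)$ then shows that $(t,p)\ll(t+2T,q)$ for all $t,p,q$. So the vertical lines are weakly parallel and cover the space. Take two distinct ones, $\alpha$ and $\beta$, with the same $y$-coordinate. Then $\tau(\alpha(s),\beta(s+1))$ is less than $1$ and tends to $1$ as $s\to-\infty$. In a splitting it would be independent of $s$.
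\end{ex}

\begin{ex}[Convexity of $P$]
Some additional hypothesis is needed in Theorem~\ref{thm:main}(ii). Let $Y$ be the length space obtained from $[-1,1]$ by attaching, for every $n\ge1$, an arc of length $2/n$ from $-1/n$ to $1/n$. Any two points other than $0$ are joined by a geodesic avoiding $0$. Hence
\[
X=\big(\R\times(Y\setminus\{0\})\big)\cup\{(0,0)\}\subset\Rm\times Y
\]
is admissible.

Two geodesics of $Y$ from the same point initially either coincide or together form a geodesic. This gives (B1). Vertical geodesics satisfy (B2), as in the proof of Theorem~\ref{thm:main}. Any other geodesic lies, at all but countably many parameters, in the open set where $X$ is locally a Minkowski plane. So $X$ is balanced. Every vertical line is horoconvex, but $P=X\setminus\{(0,0)\}$ is not convex.
\end{ex}

\end{document}
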